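# Unimodular equations and nilpotency: one proof for groups and Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko, Mikheenko, and Olshanskii proved that, among finitely generated solvable groups and Lie algebras, the nilpotent ones are exactly those in which every unimodular equation can be solved. We prove both statements by one short argument, which rests on the Hilbert basis theorem and Euclid's construction of coprime elements. We also recover the remaining cases of their criterion, including linear groups.

## 1. Introduction

Let $G$ be a group or a Lie algebra over a field $F$. A *word* over $G$ is an element $w(x)$ of the free product $G*\langle x\rangle$, where $\langle x\rangle$ is the infinite cyclic group or the one-dimensional Lie algebra. Killing $G$ turns $w$ into $x^\lambda$ with $\lambda\in\mathbb Z$, or into $\lambda x$ with $\lambda\in F$. The word $w$ and the equation $w(x)=1$ (or $w(x)=0$) are *unimodular* if $\lambda$ is invertible. For Lie algebras, these are the *nonsingular* equations of [KMO26].

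As in [KMO26], $G$ is *unimodularly closed* if all unimodular equations over $G$ can be solved in $G$. Equivalently, every unimodular word defines a surjection $G\to G$. This property passes to quotients, because coefficients can be lifted. Nilpotent groups have it by Shmelkin's theorem [Sh67], and so do nilpotent algebras [BO23]. The main result of [KMO26] is a converse.

**Klyachko–Mikheenko–Olshanskii theorem** [KMO26]. *Let $G$ be finitely generated and of one of the following types:*

- *a solvable group, or a solvable Lie algebra over any field;*
- *a group all of whose nontrivial quotients have a nontrivial normal subgroup that is finite or abelian;*
- *a linear group over a field.*

*Then $G$ is nilpotent exactly when it is unimodularly closed.*

The original proof consists of two separate arguments.

- For groups, it settles the finite case and then quotes the existence of a finite non-nilpotent image. This is a theorem of Robinson [Ro70] or, for linear groups, of Platonov [Pl66] and Wehrfritz [We68].
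- For Lie algebras, the analogue of Robinson's theorem fails. The proof constructs an auxiliary simple module over a polynomial extension of an enveloping algebra, applies Quillen's theorem [Qu69] to it, and ends with the Chao–Stewart nilpotency criterion.

The proof below uses none of these theorems and treats solvable groups and Lie algebras together. Its idea is that

> *solving unimodular equations lets us divide the generator $m$ of a certain module by infinitely many coprime non-units of a ring $D$, whereas the ascending chain condition forces almost all of these divisions to take place inside $Dm\cong D$.*

Section 2 proves the assertion about modules, and Section 3 deduces the solvable case. Section 4 reduces the other two cases to Section 3. There we also reprove the theorem on finite images from [KMO26], using one explicit equation. The linear case needs, in addition, two classical facts due to Malcev and Zassenhaus.

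Several ingredients are borrowed.

- Lemma 1 is a weak form of generic freeness (compare [Ha59] and [Qu69]), and the filtration in its proof is Hall's [Ha59].
- Passing to a just non-nilpotent quotient is a standard device, familiar from the proof of Robinson's theorem.
- The equations in Lemma 4 are those used for Lie algebras in [KMO26], together with their group analogues. The iteration of words in Theorem 2 also comes from [KMO26].
- The equation in Theorem 2 is close in spirit to the word criteria for nilpotency of finite groups in [Co18] and [CH19].

**Notation.** An *ideal* of a group means a normal subgroup, and $C_G(M)$ is the centraliser of $M$ in $G$. Modules are left modules. An abelian ideal of $G$ is written additively and is a $G$-module under $v\mapsto gvg^{-1}$ or $v\mapsto[g,v]$. For a commutative ring $D$ and a group $H$, the group ring is denoted by $DH$. If $H$ is a Lie algebra, then $D$ is assumed to be an $F$-algebra, and $DH$ denotes $D\otimes_FU(H)$, where $U(H)$ is the universal enveloping algebra. "Almost all" means all but finitely many.

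## 2. Division in cyclic modules

**Hilbert basis theorem** (see [Ha54] and [MR87, Chapter 1]). *If $D$ is a commutative Noetherian ring and $H$ is a polycyclic group or a finite-dimensional Lie algebra, then the ring $DH$ is left Noetherian.*

**Lemma 1.** *Let $Q$ be a finitely generated nilpotent group or Lie algebra, $D$ a commutative Noetherian ring, and $M$ a $DQ$-module generated by an element $m$. Suppose that $f_1,f_2,\ldots\in D$ satisfy $f_j\equiv1\pmod{f_i}$ for $i<j$. Then almost all $f_j$ act injectively on $M/Dm$.*

**Proof.** Call a $D$-module *good* if almost all $f_j$ act on it injectively. Injectivity can be checked on the factors of an ascending chain. Hence the union of a chain $0=V_0\subseteq V_1\subseteq\cdots$ is good if its factors are good and fall into finitely many isomorphism classes. In particular, an extension of a good module by a good module is good.

Take a series $Q_0\lhd Q_1\lhd\dots\lhd Q_n=Q$ with $Q_0$ trivial and with cyclic (one-dimensional) factors, and put $M_i=DQ_i\,m$. Since $M_0=Dm$ and $M_n=M$, it is enough to prove that each $M_{i+1}/M_i$ is good. Write $H=Q_i$ and $N=M_i$, and let $t$ generate $Q_{i+1}$ modulo $H$.

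The $DH$-module $N$ is Noetherian, and *each of its quotient $DH$-modules is good*. Indeed, the kernels of the $f_j$ on such a quotient are submodules. Their sum is direct, because $f_j$ is zero on its own kernel and is the identity on the preceding ones. So almost all these kernels vanish.

Put $N_{-1}=0$ and, for $k\ge0$,
$$
N_k=N+tN+\dots+t^kN,\qquad P_k=\{v\in N\mid t^kv\in N_{k-1}\}.
$$
These are $DH$-submodules, because for $h\in H$ and $v\in N$ we have
$$
ht^kv=t^k(t^{-k}ht^k)v\quad\text{(groups)},\qquad ht^kv\in t^khv+N_{k-1}\quad\text{(Lie algebras)}.
$$
The second formula follows by induction on $k$ from $ht=th+[h,t]$, where $[h,t]\in H$.

Since $tN_{k-1}\subseteq N_k$, we have $P_k\subseteq P_{k+1}$, so there are only finitely many distinct $P_k$. The map $v\mapsto t^kv$ induces an isomorphism of $D$-modules $N/P_k\cong N_k/N_{k-1}$. Therefore $V/N$ is good, where $V=\bigcup N_k$.

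For Lie algebras, $V=M_{i+1}$ and we are done. For groups, $M_{i+1}$ is the union of the chain $V\subseteq t^{-1}V\subseteq t^{-2}V\subseteq\cdots$. All its factors are $D$-isomorphic to $V/tV$, which is a quotient $DH$-module of $N$ because $V=N+tV$. So $M_{i+1}/V$ is good, and hence so is $M_{i+1}/N$. ∎

## 3. Equations over solvable groups and Lie algebras

Throughout this section, $G$ is a group or a Lie algebra. It is *just non-nilpotent* if it is not nilpotent but its quotient by each nontrivial ideal is. The next two lemmas are known, and we include their proofs for completeness.

**Lemma 2** ([Sh67], [BO23]). *If $G$ is nilpotent, then each unimodular word $w$ defines a bijection $G\to G$.*

**Proof.** For central $c$, we have $w(gc)=w(g)c^\lambda$ in a group and $w(g+c)=w(g)+\lambda c$ in a Lie algebra. So $w$ maps each coset of the centre bijectively onto a coset. By induction on the nilpotency class, it also permutes these cosets. ∎

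**Lemma 3.** *If $G$ is finitely generated and not nilpotent, then it has a just non-nilpotent quotient.*

**Proof.** A quotient is nilpotent of class less than $k$ precisely when the finitely many commutators of weight $k$ in the generators are trivial in it. So the ideals with non-nilpotent quotient are closed under unions of chains, and Zorn's lemma gives a maximal one. ∎

**Lemma 4.** *If $G$ is finitely generated, just non-nilpotent, and has a nontrivial abelian ideal, then $G$ is not unimodularly closed.*

**Proof.** Suppose that $G$ is unimodularly closed. Its centre is trivial, since otherwise the central quotient, and hence $G$, would be nilpotent. Let $M$ be an abelian ideal generated, as an ideal, by one element $m\ne0$. Then
$$
\textit{each nonzero endomorphism $\psi$ of the $G$-module $M$ is injective.}\tag{1}
$$
Otherwise, $M/\ker\psi$ is a nontrivial ideal of the nilpotent quotient $G/\ker\psi$, so it contains a nontrivial central element. The module isomorphism $M/\ker\psi\to\psi(M)$ carries this element to a nontrivial central element of $G$.

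The quotient $Q=G/C_G(M)$ is nilpotent because $C_G(M)\supseteq M$, and it is nontrivial because $m$ is not central. Choose $z\in G$ whose image in $Q$ is central and nontrivial. The word
$$
u(x)=zxz^{-1}x^{-1}\quad\text{(groups)},\qquad u(x)=[z,x]\quad\text{(Lie algebras)}
$$
acts on $M$ as a nonzero module endomorphism $\varphi$. Let $K$ be the image of $\mathbb Z$ (of $F$, for Lie algebras) in the endomorphism ring of $M$. We claim that
$$
m\in fM\quad\textit{for each }f\in1+\varphi K[\varphi].\tag{2}
$$
Indeed, let $f=1+k_1\varphi+\dots+k_s\varphi^s$ with $k_i$ in $\mathbb Z$ (in $F$), and let $u_i$ be the $i$th iterate of $u$. The unimodular word
$$
w(x)=x\,u_1(x)^{k_1}\cdots u_s(x)^{k_s},\quad\text{respectively}\quad w(x)=x+k_1u_1(x)+\dots+k_su_s(x),
$$
acts on $M$ as $f$. By Lemma 2 applied to $G/M$, it permutes the cosets of $M$. So a solution of $w(x)=m$ must lie in $M$, which proves (2).

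By (1), $K[\varphi]$ is a domain; in particular, $K$ is $\mathbb Z$ or a field. We choose a subring $D\subseteq K[\varphi]$ and an element $c\in D\cap\varphi K[\varphi]$ as follows.

- If $\varphi$ is transcendental over $K$, take the polynomial ring $D=K[\varphi]$ and $c=\varphi$.
- Otherwise, cancelling a power of $\varphi$ in a polynomial relation gives a nonzero $c\in K\cap\varphi K[\varphi]$. If $K$ were a field, then (2) would apply to $f=1-c^{-1}c=0$, which is impossible. So $K=\mathbb Z$. Take $D=\mathbb Z$, and change the sign if necessary to make $c>0$.

Now follow Euclid:
$$
f_1=1+c,\qquad f_{j+1}=1+cf_1\cdots f_j.
$$
These elements lie in $1+\varphi K[\varphi]$. They are nonconstant polynomials or integers greater than one, so none of them is invertible in $D$.

By Lemma 1, some $f=f_j$ acts injectively on $M/Dm$. By (2), $m=fv$ for some $v\in M$, and injectivity gives $v=dm$ with $d\in D$. Thus $(1-fd)m=0$, and $fd=1$ by (1). This is a contradiction. ∎

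**Theorem 1.** *For finitely generated solvable groups, and for finitely generated solvable Lie algebras over any field, being unimodularly closed is equivalent to being nilpotent.*

**Proof.** If $G$ is nilpotent, apply Lemma 2. If not, Lemma 3 gives a just non-nilpotent quotient, and the last nontrivial term of its derived series is an abelian ideal. By Lemma 4, this quotient is not unimodularly closed, so neither is $G$. ∎

## 4. Finite images and linear groups

The following is Theorem 2 of [KMO26].

**Theorem 2.** *Let $G\subseteq\widetilde G$ be groups such that every unimodular equation over $G$ can be solved in $\widetilde G$. Then the image of $G$ in each finite quotient of $\widetilde G$ is nilpotent.*

**Proof.** The hypothesis passes to homomorphic images, so we may assume that $\widetilde G$ is finite. Let $w$ be a unimodular word over $G$. The images of $\widetilde G$ under the iterates of $w$ decrease to a set $E$, which $w$ permutes. These iterates are unimodular words over $G$, so $G\subseteq E$. Hence $w$ is injective on $G$.

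Let $a,b\in G$ have coprime orders. Choose $n$ with $a^n=a$ and $b^n=1$, and put $g=ab$. Both $x=a$ and $x=g^n$ satisfy the unimodular equation
$$
x^{1-n}(g^{-1}x)^n=1.
$$
So $a=g^n$, and $a$ commutes with $g$, hence with $b$. Thus each Sylow subgroup of $G$ is centralised by the Sylow subgroups for the other primes. It is therefore normal, and $G$ is nilpotent. ∎

For linear groups we need two classical results (see [We73, Chapters 3 and 4]).

**Malcev theorem.** *The homomorphisms from a finitely generated linear group of degree $n$ to the groups $\mathrm{GL}_n$ over finite fields separate its elements.*

**Zassenhaus theorem.** *The derived length of a solvable linear group of degree $n$, over any field, is bounded in terms of $n$ alone.*

**Corollary.** *For a finitely generated group $G$, nilpotency is equivalent to being unimodularly closed in each of the following cases:*

a) *all nontrivial quotients of $G$ have a nontrivial normal subgroup that is finite or abelian;*

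b) *$G$ is linear over a field.*

**Proof.** In view of Lemma 2, we assume that $G$ is unimodularly closed and prove that it is nilpotent.

a) Suppose not. By Lemma 3, we may assume that $G$ is just non-nilpotent. By Lemma 4, it has no nontrivial abelian normal subgroups. So it has a finite normal subgroup $B\ne1$, and $B\cap C_G(B)=1$. Thus $G$ embeds in $G/B\times G/C_G(B)$. The first factor is nilpotent because $B\neq1$. The second is finite, hence nilpotent by Theorem 2. So $G$ is nilpotent, a contradiction.

b) We use the usual reduction to solvable groups. Let $G$ have degree $n$. By Theorem 2, its images in the groups $\mathrm{GL}_n$ over finite fields are nilpotent, and by the Zassenhaus theorem their derived lengths are bounded. The Malcev theorem now shows that $G$ is solvable, and Theorem 1 applies. ∎

Theorem 1 and the Corollary together give the whole theorem stated in the Introduction.
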